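# Recognizing Outer $k$-Planar Graphs by Concatenation

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is *outer $k$-planar* if its vertices can be placed on a circle so that no edge, drawn as a chord, is crossed more than $k$ times. Kobayashi, Okada, and Wolff [SoCG 2025] proved that these graphs can be recognized in time $2^{O(k\log k)}n^{3k+O(1)}$. Their proof rests on a triangulation lemma of Firman et al. and on a recurrence that glues drawings of auxiliary graphs along a triangle.

We give a short, self-contained proof that needs neither ingredient. Our algorithm concatenates vertex sequences and discards redundant ones. Its correctness follows from a greedy splitting rule and an exchange argument. One additional lemma lowers the running time to $2^{O(k\log k)}n^{1.5k+O(1)}$, and the same bound holds for recognizing 2-layer $k$-planar graphs.

## 1 Introduction

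A natural way to keep a drawing of a non-planar graph readable is to allow at most $k$ crossings on each edge. Deciding whether such a drawing exists is NP-hard already for $k=1$ [6]. The situation is better if the edges are straight and the vertices lie on a circle or, for bipartite graphs, on two parallel lines [1]. The graphs with such drawings are the *outer $k$-planar* and the *2-layer $k$-planar* graphs, respectively.

Auer et al. [2] and Hong et al. [7] showed how to test outer 1-planarity in linear time. Chaplick et al. [4] gave a quasi-polynomial algorithm for each fixed $k$. The main theorem of Kobayashi, Okada, and Wolff [8] places the problem in XP, with running time $2^{O(k\log k)}n^{3k+O(1)}$. They also recognize 2-layer $k$-planar graphs in time $2^{O(k^3)}n^{4k+O(1)}$, and they prove that both problems are XNLP-hard, so FPT-algorithms are not expected. We know of no other proof of their main theorem. For recent work on algorithms for outer $k$-planar graphs, see Ren and Bodlaender [10].

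The proof in [8] has three parts.

1. It invokes the splitting argument of Firman et al. [5, Lemma 6], by which the polygon spanned by the vertices has a triangulation whose diagonals are each crossed at most $k$ times. That argument modifies the drawing and traces curves through it in several cases.
2. It sets up a recurrence over the triangles. Edges are cut at new vertices, the crossings inside a triangle are counted in an auxiliary drawing, and six consistency conditions link the subproblems.
3. It bounds the number of subproblems by counting connected components.

**Our contribution.** We reprove the theorem with the same running time, replacing the first two parts; see Section 3.1.

- We cut the circle open and allow $k$ edges to leave an interval *in each direction*, rather than $k$ in total. This invariant survives a greedy split, namely at the last interior vertex that has a neighbor at or before the left end (Lemma 4). The triangulation lemma is no longer needed.
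- We store actual vertex sequences instead of truth values. Whatever we need to know about a concatenation can be read off the sequence itself. Hence there are no auxiliary graphs and no consistency conditions, and one exchange argument suffices (Lemma 5).

The remaining sections are not needed for this proof. In Section 3.2 we halve the coefficient of $k$ in the exponent, and in Section 4 we apply the algorithm to 2-layer drawings. Section 5 lists open problems.

Several ideas come from earlier work. From [8] we take the dynamic program over intervals, the kind of information recorded about an interval, the reduction to biconnected graphs, and the component count. Identifying partial layouts that have the same boundary goes back to Saxe's bandwidth algorithm [11]. Keeping one arbitrary partial solution per class is a standard device, used for book embeddings by Bhore et al. [3]. Our greedy rule extends the farthest-neighbor rule that Firman et al. [5] apply to uncrossed diagonals. None of our proofs relies on a cited result.

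## 2 Preliminaries

All graphs are simple, and $n$ and $m$ denote the numbers of vertices and edges of the graph $G$. For $k\le 1$, read $2^{O(k\log k)}$ as a constant.

An *order* of $G$ lists all its vertices from left to right. We write $a<b$ if $a$ precedes $b$. Two edges *cross* if they can be written as $ab$ and $cd$ with $a<c<b<d$. An order is *$k$-planar* if no edge is crossed more than $k$ times. Thus $G$ is outer $k$-planar exactly if it has a $k$-planar order. Reversing an order or shifting it cyclically does not change which edges cross.

A *segment* is any sequence $S$ of at least two distinct vertices. Its first and last vertex are its *ends*, and the other vertices form its *interior*. It is a segment *of* an order $D$ if $D=ASB$ for possibly empty sequences $A$ and $B$. We write $S[a,b]$ for the part of $S$ from $a$ to $b$, inclusive.

An edge *leaves* $S$ if it joins an interior vertex of $S$ to a vertex outside $S$. That interior vertex is then a *port* of $S$. Edges incident to an end of $S$ never leave $S$. A *rearrangement* of $S$ is obtained by permuting the interior, so it has the same leaving edges as $S$.

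Suppose that the last vertex of $S_1$ is the first vertex of $S_2$ and that the two segments share no other vertex. Then $S_1\circ S_2$ denotes their concatenation, with the common vertex written once.

## 3 Recognizing Outer $k$-Planar Graphs

> **Problem:** Outer $k$-Planarity
> **Input:** A graph $G$ and an integer $k\ge 0$.
> **Question:** Is there a $k$-planar order of $G$?

**Preprocessing.** Suppose that $G$ is the union of two outer $k$-planar graphs with at most one common vertex. Shift their orders so that this vertex, if it exists, is last in one order and first in the other. Concatenating the two orders creates no new crossing. Since outer $k$-planarity is inherited by subgraphs, we can test each block separately. We therefore assume that $G$ is biconnected and that $n\ge3$.

Part (a) of the next lemma is a weak form of a bound of Pach and Tóth [9]. Part (b) shortens an argument from [8].

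**Lemma 1.** *Let $G$ be outer $k$-planar.*

*(a) We have $m\le (k+2)n$.*

*(b) If $G$ is biconnected, then $G-u-v$ has at most $2k+2$ components for any two vertices $u\neq v$.*

*Proof.* Number the vertices $1,\dots,n$ along a $k$-planar order.

(a) By induction, it suffices to find a vertex of degree at most $k+2$. If all edges join consecutive vertices, any vertex will do. Otherwise, take a shortest edge $ab$ with $b\ge a+2$. Every edge at $a+1$ ends in $a$, ends in $a+2$, or crosses $ab$.

(b) Every component contains a neighbor of $u$ and a neighbor of $v$. Suppose that there are at least $2k+3$ components. After shifting and possibly reversing the order, $u$ has neighbors $x_1,\dots,x_{k+2}$ in distinct components with $u<x_1<\dots<x_{k+2}<v$. For each $i\le k+1$, take a path from $x_i$ to $v$ through the component of $x_i$. These $k+1$ paths are edge-disjoint and avoid $u$ and $x_{k+2}$. Each of them must cross the edge $ux_{k+2}$, a contradiction. ∎

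We check both bounds in polynomial time and reject $G$ if one of them fails.

### 3.1 An XP-Algorithm

**Theorem 2** (Kobayashi, Okada, and Wolff [8])**.** *There is an algorithm that decides Outer $k$-Planarity in time $2^{O(k\log k)}n^{3k+O(1)}$.*

Let $S$ be a segment. An edge is *internal* if both its endpoints lie in $S$, and *external* otherwise. The *height* of a port $x$ is the number of internal edges $ab$ with $a<x<b$ in $S$. The definition of a crossing immediately gives the following.

**Observation 3.** *Let $S$ be a segment of an order.*

*(a) An internal edge $ab$ with $a<b$ is crossed precisely by the edges that leave $S[a,b]$.*

*(b) If an edge leaves $S$ at a port $x$, then the number of internal edges that cross it is the height of $x$. No other external edge crosses an internal edge.*

Call a segment $S$ *valid* if every port has height at most $k$ and, for every internal edge $ab$ with $a<b$, at most $k$ edges leave $S[a,b]$. By Observation 3, every segment of a $k$-planar order is valid, and every valid segment with $n$ vertices is a $k$-planar order.

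The *signature* of $S$ consists of its first vertex, its last vertex, its vertex set, and the left-to-right list of its ports with their heights. Validity and signature depend only on $G$ and $S$, and both can be computed in polynomial time.

> **Algorithm.** Set $t=3k$. For an edge set $F$, an *$F$-segment* is a segment whose leaving edges all belong to $F$.
>
> - In round $2$, store all segments with two vertices.
> - In round $r=3,\dots,n$, go through all sets $F$ of at most $t$ edges and all pairs $S_1,S_2$ of stored $F$-segments such that $T=S_1\circ S_2$ is defined and has $r$ vertices. Store $T$ if it is valid and no stored segment has the same signature.
> - Accept if and only if a segment with $n$ vertices has been stored.

All stored segments are valid, so the algorithm accepts only outer $k$-planar graphs. For the converse, we show how to split segments and how to exchange them.

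Let $S$ be a segment of an order $ASB$. A leaving edge of $S$ leaves *to the left* if it ends in $A$, and *to the right* if it ends in $B$. We call $S$ *narrow* in this order if at most $k$ edges leave it in each direction.

**Lemma 4.** *Let $S$ be a narrow segment of a $k$-planar order, with at least three vertices. Then $S=S_1\circ S_2$, where $S_1$ and $S_2$ are narrow and at most $3k$ edges leave $S_1$ or $S_2$.*

*Proof.* Let $u<v$ be the ends of $S$. Let $L$ and $R$ be the sets of edges that leave $S$ to the left and to the right. Let $w$ be the last interior vertex of $S$ that has a neighbor $x\le u$. If there is no such vertex, let $w$ be the successor of $u$. Put $S_1=S[u,w]$ and $S_2=S[w,v]$, and let $C$ be the set of edges that leave $S_1$ to the right.

If $x$ exists, then every edge of $C$ crosses $xw$. Otherwise, $C$ is empty. Hence $|C|\le k$.

By the choice of $w$, an edge that leaves $S_2$ to the left cannot end at or before $u$. So it ends in the interior of $S_1$ and belongs to $C$. The edges that leave $S_1$ to the left belong to $L$, and those that leave $S_2$ to the right belong to $R$. Thus both parts are narrow, and all their leaving edges lie in $L\cup C\cup R$. ∎

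**Lemma 5.** *Let $ASB$ be a $k$-planar order, and let $S'$ be a valid segment with the same signature as $S$. Then $AS'B$ is $k$-planar.*

*Proof.* The segments $S$ and $S'$ have the same internal edges. Each of them has at most $k$ crossings in $AS'B$, by Observation 3(a) and the validity of $S'$.

Every endpoint of an external edge is a port, an end of $S$, or a vertex outside $S$. The relative order of these vertices does not change, so neither do the crossings between external edges. The heights do not change either, so by Observation 3(b) each external edge crosses as many internal edges as before. ∎

**Lemma 6.** *Let $S$ be a narrow segment of a $k$-planar order $ASB$, and let $r$ be its number of vertices. By the end of round $r$, the algorithm has stored a rearrangement $S'$ of $S$ such that $AS'B$ is $k$-planar.*

*Proof.* We use induction on $r$, for all $k$-planar orders simultaneously. For $r=2$, take $S'=S$. For $r\ge3$, write $S=S_1\circ S_2$ as in Lemma 4. Let $F$ be the set of edges that leave $S_1$ or $S_2$, so that $|F|\le t$.

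By induction, we can replace $S_1$ by a stored rearrangement $S_1'$ and keep the order $k$-planar. The segment $S_2$ is still narrow, as the same vertices lie on either side of it. So we can likewise replace $S_2$ by a stored rearrangement $S_2'$. We obtain a $k$-planar order $ATB$ with $T=S_1'\circ S_2'$. In particular, $T$ is valid.

Both $S_1'$ and $S_2'$ are $F$-segments stored before round $r$, so that round examines $T$. Afterwards, some stored segment $S'$ has the signature of $T$. By Lemma 5, $AS'B$ is $k$-planar. ∎

A $k$-planar order is a narrow segment of itself. By Lemma 6, the algorithm therefore accepts every outer $k$-planar input.

It remains to bound the running time. Fix a set $F$ of at most $t$ edges. The interior of an $F$-segment with ends $u$ and $v$ is a union of components of $G-F-u-v$. Deleting an edge adds at most one component, so after the preprocessing there are at most $2k+2+t$ of them. Moreover, a valid $F$-segment has at most $t$ ports, each of which is an endpoint of an edge in $F$ and has height at most $k$. Stored segments have distinct signatures, so the number of stored $F$-segments is at most
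$$N=n^2\cdot 2^{2k+2+t}\cdot\bigl(2t(k+1)+1\bigr)^{t}=2^{O(k\log k)}n^2 .$$

We index the stored segments in two tries, one by signature and one by set of leaving edges. Then each pair $S_1,S_2$ is handled in polynomial time, and the stored $F$-segments are found by looking up the at most $2^t$ subsets of $F$. Each round considers at most $(m+1)^t$ sets $F$, and $m\le(k+2)n$. Hence the total time is at most
$$(m+1)^t\cdot(2^t+N^2)\cdot n^{O(1)}=2^{O(k\log k)}n^{t+O(1)}. \tag{1}$$
As $t=3k$, Theorem 2 follows. ∎

### 3.2 A Smaller Exponent

The same algorithm remains correct with $t=\lfloor 3k/2\rfloor$.

**Theorem 7.** *Outer $k$-Planarity can be decided in time $2^{O(k\log k)}n^{1.5k+O(1)}$.*

Call a segment *light* if at most $k$ edges leave it in total. That light segments split into light segments is the content of [5, Lemma 6]. Like the proof given there, ours finds an edge over a median and splits at its better endpoint. Taking a longest such edge lets us argue by counting alone, and it yields the additional bound that we need.

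**Lemma 8.** *Let $S$ be a light segment of a $k$-planar order, with at least three vertices. Then $S=S_1\circ S_2$, where $S_1$ and $S_2$ are light and at most $3k/2$ edges leave $S_1$ or $S_2$.*

*Proof.* Let $u<v$ be the ends of $S$, and let $\ell\le k$ be the number of its leaving edges. An internal edge $ab\neq uv$ *covers* a vertex $x$ if $a<x<b$. Let $g(x)$ be the number of edges that cover $x$. For an interior vertex $w$, an edge that leaves $S[u,w]$ either covers $w$ or leaves $S$ at a port before $w$. The symmetric statement holds for $S[w,v]$.

Choose an interior vertex $y$ such that at most $\ell/2$ leaving edges have their port before $y$ and at most $\ell/2$ have it after $y$. If $g(y)=0$, then splitting at $y$ proves the lemma. Otherwise, let $ab$ with $a<y<b$ be a longest edge that covers $y$.

Let $\lambda$, $\mu$, and $\rho$ count the leaving edges whose port $x$ satisfies $x\le a$, $a<x<b$, and $x\ge b$, respectively. Then $\lambda+\mu+\rho=\ell$ and $\lambda,\rho\le\ell/2$. By the choice of $ab$, every edge that covers $a$ or $b$ has an endpoint strictly between $a$ and $b$. So $g(a)$, $\mu$, and $g(b)$ count disjoint sets of edges that cross $ab$. Hence $g(a)+\mu+g(b)\le k$, and the numbers
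$$\alpha=g(a)+\mu+\rho\qquad\text{and}\qquad\beta=\lambda+\mu+g(b)$$
satisfy $\alpha+\beta\le k+\ell\le2k$.

If $a=u$, then $b\ne v$ and $\lambda=0$, so $\beta\le k$. Symmetrically, if $b=v$, then $a\neq u$ and $\alpha\le k$. Otherwise, both $a$ and $b$ are interior, and $\min\{\alpha,\beta\}\le k$. By symmetry, we may thus assume that $b$ is interior and $\beta\le k$.

Split at $b$. At most $\beta$ edges leave $S[u,b]$. At most $\rho+g(b)\le\beta$ edges leave $S[b,v]$, because $\rho\le\ell/2\le\lambda+\mu$. Altogether, at most $\ell+g(b)=\beta+\rho\le 3k/2$ edges leave at least one of the two parts. ∎

With Lemma 8 in place of Lemma 4, the proof of Lemma 6 works for light segments and $t=\lfloor 3k/2\rfloor$. An entire order is light, so Theorem 7 follows from (1). ∎

## 4 Recognizing 2-Layer $k$-Planar Graphs

A *2-layer drawing* of a bipartite graph with sides $X$ and $Y$ is a pair of linear orders $<_X$ and $<_Y$. Edges $xy$ and $x'y'$ with $x<_Xx'$ cross if $y'<_Yy$.

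> **Problem:** Two-Sided $k$-Planarity
> **Input:** A bipartite graph $G$ with sides $X$ and $Y$, and an integer $k\ge0$.
> **Question:** Is there a 2-layer drawing of $G$ with at most $k$ crossings on each edge?

**Theorem 9.** *Two-Sided $k$-Planarity can be decided in time $2^{O(k\log k)}n^{1.5k+O(1)}$.*

*Proof.* Components can be drawn side by side, so we assume that $G$ is connected and has an edge. We first bound the degrees by the leaf rule of [8], whose proof we include.

Consider a 2-layer drawing with at most $k$ crossings per edge and a vertex $v$, say in $X$, with neighbors $y_1<_Y\dots<_Yy_d$, where $d\ge2k+2$. An edge $xy$ with $x<_Xv$ satisfies $y\le_Yy_{k+1}$, as it would otherwise cross $k+1$ edges at $v$. Likewise, $x>_Xv$ implies $y\ge_Yy_{d-k}$. Hence a new leaf at $v$ can be inserted directly after $y_{k+1}$ without any crossing. Moreover, if $d\ge2k+3$, then $y_{k+2}$ is a leaf.

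So, while some vertex has degree at least $2k+3$, we may delete one of its leaf neighbors, and reject if it has none. In the end, $G$ is connected and has maximum degree at most $2k+2$. Thus $m\le(k+1)n$, and deleting two vertices leaves at most $4k+4$ components. These bounds take the place of Lemma 1 in the derivation of (1). Lemmas 4, 5, 6, and 8 do not use biconnectivity.

Call a sequence *sorted* if no vertex of $Y$ precedes a vertex of $X$. Listing $X$ along $<_X$ and then $Y$ in the reverse of $<_Y$ gives a crossing-preserving bijection between 2-layer drawings and sorted orders. We run the algorithm with $t=\lfloor3k/2\rfloor$, but store only sorted segments. Every segment of a sorted order is sorted, and replacing it by a sorted rearrangement keeps the order sorted. Hence the proof of Lemma 6 applies to light segments of sorted $k$-planar orders, and the algorithm accepts exactly if such an order exists. ∎

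## 5 Open Problems

- Can the coefficient $1.5$ in Theorems 7 and 9 be lowered?
- Is Outer $k$-Planarity in XALP? This question comes from [8] and is raised again in [10]. Our algorithm handles entire vertex sequences, so it does not meet the required space bound.
- Is there an analogue of Lemma 4 if only one edge of each crossing pair must have at most $k$ crossings? It would be a step towards the XP-algorithm for outer min-$k$-planarity asked for in [8].

**AI Usage Disclosure.** This paper, including its proofs, was written by an AI model.
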